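\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\pdeg}{\operatorname{P-deg}}
\newcommand{\hcpdeg}{\operatorname{hcP-deg}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Hyperplane Covering Lower Bound for OR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hyperplane covering polynomial has the form $1-\prod_i(1-L_i)$, where the
$L_i$ are real linear forms. Let $D=\log\binom{n}{\le\log(1/\eps)}$. Bhandari,
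Harsha, Molli and Srinivasan (\emph{FSTTCS} 2018) proved that the degree
needed by a random polynomial of this form to compute the $\OR$ of $n$ bits
with error $\eps$ lies between $\Omega(D/\log^2 D)$ and $O(D)$.

We give a short proof of their lower bound for all $n$ and all
$\eps\in(0,1/3)$, in the stronger form $\Omega(D/\log D)$. An induction that
counts the forms that are non-zero on a subcube replaces their hard
distribution, weighted potential function and tail estimates.
\end{abstract}

\section{Introduction}\label{sec:intro}

Razborov~\cite{Razborov} proved lower bounds for constant-depth circuits by
replacing each gate with a random polynomial of low degree. Over the reals,
the cost of such a replacement is measured as follows.

\begin{definition}[probabilistic degree]
An \emph{$\eps$-error probabilistic polynomial} for $f:\zo^n\to\zo$ is a
random real polynomial $P$ with $\Pr_P[P(x)\ne f(x)]\le\eps$ at every
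$x\in\zo^n$. We write $\pdeg_\eps(f)$ for the least $t$ such that some such
$P$ always has degree at most $t$.
\end{definition}

Even for $\OR_n$, the $\OR$ of $n$ bits, the known bounds are far apart.
Beigel, Reingold and Spielman~\cite{BRS} and Tarui~\cite{Tarui} achieved
degree $O(\log n\cdot\log(1/\eps))$. For constant error, Meka, Nguyen and
Vu~\cite{MNV} and Harsha and Srinivasan~\cite{HS} proved a lower bound of
$(\log n)^{1/2-o(1)}$. Bhandari, Harsha, Molli and Srinivasan~\cite{BHMS}
lowered the upper bound to $O(D)$, where
\[
  D:=\log\binom{n}{\le\log(1/\eps)}
    =\log\sum_{0\le i\le\log(1/\eps)}\binom ni .
\]
They also identified a class that contains all of these constructions.

\begin{definition}[hyperplane covering polynomials~\cite{BHMS}]
A \emph{hyperplane covering polynomial} of degree at most $t$ is a polynomial
\[
  P=1-\prod_{i=1}^t(1-L_i),
\]
where $L_1,\dots,L_t$ are homogeneous real linear forms, possibly zero.
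Allowing only these polynomials in the definition of $\pdeg_\eps(f)$ gives the
quantity $\hcpdeg_\eps(f)$.
\end{definition}

The main theorem of~\cite{BHMS} is that
$\hcpdeg_\eps(\OR_n)=\Omega(D/\log^2D)$. It builds on the radio broadcast
lower bound of Alon, Bar-Noy, Linial and Peleg~\cite{ABLP}, which in this
language treats forms with coefficients in $\zo$. We give a simpler proof,
which also saves a logarithm.

\begin{theorem}[hyperplane covering degree of $\OR_n$]\label{thm:main}
For all $n\ge1$ and $\eps\in(0,1/3)$,
\[
  \hcpdeg_\eps(\OR_n)\ \ge\ \frac{D}{36\log(4D)}.
\]
\end{theorem}

This contains the theorem of~\cite{BHMS}: for $n\ge2$ we have $D\ge\log3$, and
hence $\log(4D)=O(\log^2D)$.

The only earlier proof we know of is the original one. It draws the input from
a mixture of biased product measures and gives weight $1/\log^2(2m)$ to a form
with $m$ variables. It bounds the total weight after a random restriction
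using two estimates for binomial random variables and Markov's inequality.
That bound controls a greedy partition of the forms into two classes, one
handled by the Schwartz--Zippel lemma and the other by the
Littlewood--Offord lemma.

We borrow from~\cite{BHMS} the greedy partition and this use of the two
classical lemmas. Lowering the degree by repeatedly setting variables to zero
is also a known strategy; see~\cite{HS}. What is new is that the weights, and
all the analysis that goes with them, can be dropped. The greedy procedure
uses each form at most once, so the first class involves only $O(t^3)$
variables. If the variables are cut into twice that many parts, the whole
class vanishes on at least half of the parts. This is enough for an induction
on the number of variables.

A factor of $O(\log D)$ still separates Theorem~\ref{thm:main} from the upper
bound. We remove it for constant $\eps$ by a separate argument, but not in
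general.

\paragraph*{Organization:} Section~\ref{sec:prelim} recalls the two classical
lemmas, and Section~\ref{sec:lower} proves Theorem~\ref{thm:main}.
Section~\ref{sec:constant}, which that proof does not use, treats constant
error.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation:} Logarithms are binary unless a base is shown. For
$U\subseteq[n]$, we identify $\zo^U$ with the set of points of $\zo^n$ that
are zero outside $U$. The \emph{variables} of a form $L=\sum_ja_jx_j$ are the
elements of $\supp(L):=\{j: a_j\ne0\}$. The forms of a hyperplane covering
polynomial $P$ are counted with multiplicity. Note that $P(0)=0$, and that
$P(x)=1$ if and only if $L_i(x)=1$ for some $i$.

\medskip
We include the usual proofs of the following two facts. In both, $x$ is
uniform on $\zo^m$.

\begin{lemma}[Schwartz--Zippel on the cube; see~\cite{AF}]\label{lem:sz}
If a real polynomial $Q$ has degree at most $s$ and $Q(0)\ne0$, then
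$\Pr[Q(x)\ne0]\ge2^{-s}$.
\end{lemma}
\begin{proof}
Make $Q$ multilinear using $x_j^2=x_j$, and pick a monomial of largest degree.
Fixing the variables outside this monomial does not change its coefficient.
So, however they are fixed, one of the at most $2^s$ settings of its own
variables makes $Q$ non-zero.
\end{proof}

\begin{lemma}[Littlewood--Offord--Erd\H{o}s~\cite{Erdos}]\label{lem:lo}
If $a_1,\dots,a_m$ are non-zero reals and $b$ is real, then
$\Pr[\sum_ja_jx_j=b]\le1/\sqrt m$.
\end{lemma}
\begin{proof}
Replacing $x_j$ by $1-x_j$ where necessary and adjusting $b$, we may take all
$a_j>0$. The solutions then form an antichain. By Sperner's
theorem~\cite{Sperner}, an antichain in $\zo^m$ has at most
$\binom{m}{\lfloor m/2\rfloor}\le2^m/\sqrt m$ elements.
\end{proof}

We also use the standard estimate $\binom n{\le k}\le(en/k)^k$ for integers
$1\le k\le n$.

\section{Lower bound on the hyperplane covering degree}\label{sec:lower}

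It is convenient to prove the bound when the error is a power of two.

\begin{theorem}\label{thm:dyadic}
Let $3\le k\le n$ and $t\ge1$ be integers. If
$\hcpdeg_{2^{-k}}(\OR_n)\le t$, then
\[
  18\,t\log(2t)\ \ge\ k\log(8n/k).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:dyadic}]
Let $h=\hcpdeg_\eps(\OR_n)$. Then $h\ge1$, which settles the case $n\le2$. For
$n\ge3$, put $k=\min\{n,\lfloor2\log(1/\eps)\rfloor\}\ge3$. Pooling the forms
of two independent samples of $P$ gives degree at most $2h$ and error at most
$\eps^2\le2^{-k}$. Hence
\[
  36\,h\log(4h)\ \ge\ k\log(8n/k)\ \ge\ \log\binom n{\le k}\ \ge\ D.
\]
If $h\le D$, replace $\log(4h)$ by $\log(4D)$. If $h>D$, there is nothing to
prove.
\end{proof}

\subsection{Proof outline}

Consider the forms on a subcube $\zo^U$ with $|U|\ge k$. Each form with few
variables in $U$ costs a factor of two in our lower bound on the fraction of
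points where $P\ne1$. All the other forms together cost just one more factor
of two. So error $2^{-k}$ requires about $k$ forms with few variables.

Now cut $U$ into $8t^3$ equal parts. A form with few variables vanishes on at
least half of them, so an average part has about $k/2$ fewer non-zero forms
than $U$. This can be repeated about $\log(n/k)/\log(8t^3)$ times, and there
are only $t$ forms to lose.

\subsection{Proof of Theorem~\ref{thm:dyadic}}

\begin{definition}[live and thin forms]
Let $P=1-\prod_{i=1}^t(1-L_i)$ and $U\subseteq[n]$. A form $L_i$ is
\emph{live} on $U$ if $|\supp(L_i)\cap U|\ge1$, and \emph{thin} on $U$ if
$1\le|\supp(L_i)\cap U|\le4t^3$. Let $d(U)$ be the number of live forms and
$s(U)$ the number of thin forms.
\end{definition}

We need one fact about a single polynomial $P$.

\begin{proposition}[uncovered points]\label{prop:thin}
For $x$ uniform on $\zo^U$, we have $\Pr_x[P(x)\ne1]\ge2^{-s(U)-1}$.
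\end{proposition}

We deduce the theorem first and prove the proposition afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:dyadic}]
Let $P=1-\prod_{i=1}^t(1-L_i)$ be a $2^{-k}$-error probabilistic polynomial
for $\OR_n$. All expectations are over $P$. Fix $U$ with $|U|\ge k$, and let
$x$ be uniform on $\zo^U$ and independent of $P$. If $P(x)\ne1$, then either
$x=0$ or $P$ errs at $x$. By Jensen's inequality and
Proposition~\ref{prop:thin},
\[
  2^{-\E[s(U)]-1}\ \le\ \E\big[2^{-s(U)-1}\big]\ \le\ \Pr_{P,x}[P(x)\ne1]
  \ \le\ 2^{-|U|}+2^{-k}\ \le\ 2^{1-k}.
\]
Therefore
\begin{equation}\label{eq:many}
  \E[s(U)]\ \ge\ k-2 .
\end{equation}

Let $W=8t^3$. For every $P$ and every partition of $U$ into parts
$U_1,\dots,U_W$,
\begin{equation}\label{eq:split}
  d(U)\ \ge\ \frac{s(U)}2+\frac1W\sum_{w=1}^Wd(U_w).
\end{equation}
Indeed, a form that is thin on $U$ is live on at most $4t^3=W/2$ parts, so it
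contributes at most $\frac12+\frac12$ to the right side. Any other form live
on $U$ contributes at most $1$, and the rest contribute $0$.

It follows by induction on $j\ge0$ that
\[
  \E[d(U)]\ \ge\ (j+2)\,\frac{k-2}2
  \qquad\text{for every $U\subseteq[n]$ of size $kW^j$.}
\]
For $j=0$ this is \eqref{eq:many}, since $d(U)\ge s(U)$. For $j\ge1$, fix a
partition of $U$ into $W$ equal parts and take expectations in
\eqref{eq:split}. The first term is at least $(k-2)/2$ by \eqref{eq:many}, and
the second is at least $(j+1)(k-2)/2$ by the induction hypothesis.

Finally, take $j=\lfloor\log_W(n/k)\rfloor$. Since $d(U)\le t$, $k\ge3$ and
$W=(2t)^3\ge8$,
\[
  t\ \ge\ (j+2)\,\frac{k-2}2\ \ge\ \frac{\log(Wn/k)}{\log W}\cdot\frac k6
  \ \ge\ \frac{k\log(8n/k)}{18\log(2t)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
Set the variables outside $U$ to zero and discard the forms that vanish. Start
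with $S=\emptyset$. While some form has between $1$ and $4t^2$ variables
outside $S$, add those variables to $S$. No form is used twice, so at the end
$|S|\le4t^3$. Call a form \emph{inner} if all its variables lie in $S$, and
\emph{outer} otherwise. Every inner form is thin, and every outer form has
more than $4t^2$ variables outside $S$.

The product of $1-L$ over the inner forms $L$ depends only on the variables in
$S$, has degree at most $s(U)$, and equals $1$ at the origin. By
Lemma~\ref{lem:sz}, with probability at least $2^{-s(U)}$ these variables are
set so that no inner form equals $1$. Fix any such setting. By
Lemma~\ref{lem:lo}, each outer form equals $1$ with probability at most
$1/(2t)$ over the remaining variables. So with probability at least $1/2$ none
of them does, and then $P(x)\ne1$.
\end{proof}

\section{A tight bound for constant error}\label{sec:constant}

For constant $\eps$, the cyclic shift argument of Dvoretzky and
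Motzkin~\cite{DM} and Spitzer~\cite{Spitzer} gives a bound that matches the
$O(\log n)$ constructions of~\cite{BRS,Tarui}.

\begin{theorem}
For all $n\ge1$ and $\eps\in(0,1/3)$, we have
$\hcpdeg_\eps(\OR_n)\ge(1-\eps)\sum_{m=1}^n1/m$.
\end{theorem}
\begin{proof}
List the $n$ coefficients of a form $L$ in uniformly random order, and let
$\sigma_m$ be the sum of the first $m$. Then $\sigma_m$ is distributed as
$L(x)$ for a uniform $x$ of Hamming weight $|x|=m$. Let $A_m$ be the event
that $\sigma_m=1$ and $\sigma_j<1$ for all $j<m$. These events are disjoint.

Suppose $\sigma_m=1$, and let $r$ be the first index at which
$\sigma_1,\dots,\sigma_m$ attains its maximum. Shift the first $m$ terms
cyclically so that the $r$-th comes last. Their proper partial sums become
$\sigma_j-\sigma_r\le0$ for $r<j\le m$ and $1-\sigma_r+\sigma_j<1$ for
$1\le j<r$, so the shifted order satisfies $A_m$. Each of the $m$ cyclic
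shifts preserves the uniform distribution. Hence
$\Pr[\sigma_m=1]\le m\Pr[A_m]$, and
\[
  \sum_{m=1}^n\frac1m\Pr_{|x|=m}[L(x)=1]\ \le\ 1 .
\]
Sum this over the $t$ forms of an $\eps$-error probabilistic polynomial $P$
for $\OR_n$, and average over $P$. At every $x\ne0$ the expected number of
forms equal to $1$ is at least $1-\eps$, so $(1-\eps)\sum_m1/m\le t$.
\end{proof}

\end{document}
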